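\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\mathrm{Op}}

\begin{document}

\title{The zeta function on vertical arithmetic progressions: non-vanishing at half of the points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that the Riemann zeta function is non-zero at asymptotically at least half of the points of any vertical arithmetic progression on the critical line. The previous proportion was one third (Li and Radziwi\l\l, 2015), and one half was known on the Riemann hypothesis. The main step is to average the square, rather than the squared modulus, of the mollified zeta function. This leads to a bilinear exponential sum, which we bound by van der Corput differencing on commutators of unitary operators. We also obtain an asymptotic formula for the fourth moment on every such progression, which carries a theorem of Good (1978) to the critical line.
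\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Fix real numbers $a>0$ and $b$. For large $T$ and fixed $\theta\in(0,1/2)$, the progression, the mollifier and the discrete mean that we study are
\begin{align*}
s_j&=\tfrac12+it_j,\qquad t_j=aj+b,\qquad j\in\ZZ,\\
\M(s)&=\sum_{m\le T^\theta}\frac{\mu_\theta(m)}{m^s},\qquad \mu_\theta(m)=\mu(m)\max\Big(0,1-\frac{\log m}{\log T^\theta}\Big),\\
\langle F\rangle&=\sum_j w(j/T)F(t_j)\Big/\sum_j w(j/T).
\end{align*}
Here $\mu$ is the M\"obius function, and $w\ge0$ is a fixed non-zero smooth function with compact support in $(0,\infty)$. Inside a mean, functions of $s$ are evaluated at $s=\frac12+it$.

\begin{theo}\label{half}
For every $\eps>0$ there is $\lambda>0$ such that, for all large $T$,
\[
\#\big\{T\le j\le 2T:\ |\zeta(s_j)|\ge\lambda(\log T)^{-1/2}\big\}\ \ge\ (\tfrac12-\eps)\,T .
\]
In particular,
\[
\liminf_{T\to\infty}\frac1T\,\#\big\{1\le j\le T:\ \zeta(\tfrac12+i(aj+b))\ne0\big\}\ \ge\ \frac12 .
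\]
\end{theo}

The input that was missing for this result is the following mean value.

\begin{theo}\label{square}
For every $\theta\in(0,1/2)$, we have $\big\langle(\zeta\M)^2\big\rangle=1+O(1/\log T)$.
\end{theo}

Our last result concerns the fourth moment without mollifier. Call a pair $(p,q)$ of coprime positive integers \emph{resonant} if $(p/q)^{ia}=1$, and let $\mathcal R$ be the set of these pairs. With $\varpi$ running over primes, put
\[
B(n)=\prod_{\varpi^k\|n}\Big(1+k\,\frac{\varpi-1}{\varpi+1}\Big),\qquad
C(a,b)=\sum_{(p,q)\in\mathcal R}\frac{B(pq)}{\sqrt{pq}}\cos\Big(b\log\frac pq\Big).
\]
The resonant ratios $p/q$ form a trivial or infinite cyclic group, so the series converges absolutely.

\begin{theo}\label{fourth}
As $T\to\infty$,
\[
\sum_{1\le j\le T}\big|\zeta(\tfrac12+i(aj+b))\big|^4=\Big(\frac{C(a,b)}{2\pi^2}+o(1)\Big)T\log^4T .
\]
\end{theo}

Three comments are in order.

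(i) The usual mollifier method compares $\zeta\M$ with $|\zeta\M|^2$ and gives the proportion $\theta/(1+\theta)$. We use the real part of $\zeta\M$ instead, which gives $2\theta/(1+2\theta)$ once Theorem \ref{square} is known. This is the two-piece mollifier of Soundararajan \cite{Sou95} and of Michel and VanderKam \cite{MV00}.

(ii) The continuous analogue of Theorem \ref{square} follows from a shift of contour. On a progression, Poisson summation introduces twists by $e^{2\pi i\ell t/a}$, and these interact with the gamma factor of $\zeta^2$. A trivial estimate of the resulting sums requires $\theta<1/4$, which only returns the proportion $1/3$. The double large sieve falls short by a factor $T^{o(1)}$. Proposition \ref{bilinear} below saves a power of $T$ for every $\theta<1/2$.

(iii) No Diophantine condition is imposed on $a$. If $e^{2\pi\ell/a}$ is irrational for all integers $\ell\ge1$, for instance if $a=1$, then $C(a,b)=1$. The constant in Theorem \ref{fourth} is then the one found by Ingham \cite{Ing26} for the continuous moment.

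\subsection{Previous works and motivation}

\subsubsection{Zeros and moments on progressions}
The positive ordinates of the zeros of $\zeta$ are conjectured to be linearly independent over $\mathbb Q$, in which case at most two of them lie in a given arithmetic progression. The first result in this direction is due to Putnam \cite{Put54}, who excluded infinite progressions of zeros. Martin and Ng \cite{MN13} proved that $\zeta(s_j)\ne0$ for $\gg T/\log T$ integers $j\le T$. Li and Radziwi\l\l\ \cite{LR15} reached the proportion $1/3$, which is still quoted as the best result in \cite{BHU26}. As they point out, the proportion $1/2$ follows on the Riemann hypothesis from the work of Ford, Soundararajan and Zaharescu \cite{FSZ09}. Theorem \ref{half} removes this hypothesis and adds a lower bound for the values.

The second moment on a progression was evaluated in \cite{LR15} and by Kobayashi \cite{Kob24}. Good \cite{Goo78} evaluated the fourth moment on the lines $\re(s)>1/2$. We know of no earlier asymptotic formula for it on the critical line.

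\subsubsection{The mixed term and bilinear sums}
For central values of Dirichlet $L$-functions, the counterpart of Theorem \ref{square} is the mixed term of \cite{MV00}. It leads to Kloosterman sums, see Khan and Ngo \cite{KN16}. Here it leads to a monomial phase. The classical tool for such phases is the double large sieve of Bombieri and Iwaniec \cite{BI86}, developed in \cite{FI89,RS06}.

We read the bilinear bound as an uncertainty principle, as Dyatlov and Zahl \cite{DZ16} do for fractal sets. The proof combines the Hilbert space form of van der Corput's inequality (see \cite{Ber87}), elementary semiclassical calculus (see \cite{Zwo12}), and an expansion of products of exponentials of the kind used for Trotter formulas (see \cite{CSTWZ21}). What we need from these three subjects is proved below.

\subsection{Notation and quoted results}

We write $e(x)=e^{2\pi ix}$ and $L=\log T$. The divisor function is $d(n)$, and $n\sim N$ means $N\le n<2N$. Implied constants may depend on $a,b,w,\theta$ and on the small parameters $\eps,\delta$, unless we say otherwise. We use the classical bounds $\sum_{n\le x}d(n)^k\ll_k x(\log 2x)^{2^k-1}$ and two further results.

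First, let $w$ be supported in $[1,2]$ and let $0<\theta<1/2$. Li and Radziwi\l\l\ \cite[Theorem 3]{LR15} prove that
\[
\sum_j|\zeta\M(s_j)|^2w(j/T)=\int_\RR\big|\zeta\M(\tfrac12+i(ax+b))\big|^2w(x/T)\,dx+O(TL^{-1+\eps}).
\]
By \cite{BCH85}, the integral is $(1+1/\theta+o(1))\,T\int w$. Hence
\begin{equation}\label{LR}
\big\langle|\zeta\M|^2\big\rangle=1+1/\theta+o(1).
\end{equation}
Second, a theorem of Shiu \cite{Shi80} gives, for fixed $\delta>0$ and $x\ge2$,
\begin{equation}\label{shiu}
\sum_{x<m\le x+y}d(m)\ll y\log x,\qquad x^\delta\le y\le x .
\end{equation}

\subsection{Outline}
Section \ref{sec2} contains the bilinear estimate and does not involve $\zeta$. Section \ref{sec3} gives the proofs of Theorems \ref{square}, \ref{half} and \ref{fourth}, in this order. The proof of Theorem \ref{fourth} does not use Section \ref{sec2}.

\section{Iterated commutators and a bilinear estimate}\label{sec2}

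\begin{prop}\label{bilinear}
For every $\eps\in(0,1)$ there is $\eta>0$ with the following property. If $1\le M,N\le X^{1-\eps}$, then for all complex numbers $\alpha_m,\beta_n$,
\[
\sum_{m\sim M}\sum_{n\sim N}\alpha_m\beta_n\,e\Big(X\sqrt{\frac{n/N}{m/M}}\Big)\ll_\eps X^{1/2-\eta}\,\|\alpha\|_2\|\beta\|_2 .
\]
\end{prop}

We shall write the sum as a scalar product of two vectors, each almost fixed by a family of unitary operators. Differencing replaces these operators by iterated commutators. A commutator of high enough order is close to a single exponential, whose average is easy to estimate.

\subsection{Two operators and their brackets}

Let $0<h\le1$. We work in $L^2(\RR)$, with scalar product $(f\,|\,g)$ linear in $f$. The unitary transform
\[
\mathcal Ff(\xi)=(2\pi h)^{-1/2}\int_\RR f(x)e^{-ix\xi/h}\,dx
\]
turns $P=-ih\,d/dx$ into multiplication by $\xi$. Fix real smooth $2\pi$-periodic functions $\varphi,\psi$ such that
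\[
\varphi(x)=x^2,\qquad\psi(x)=x^{-2}\qquad\text{on }[1/5,3].
\]
The operators $\Phi=\varphi(x)$ and $\Psi=\psi(P)$ are bounded and self-adjoint. Put
\[
\{A,A'\}=\frac ih(AA'-A'A),\qquad Q_0=\Psi,\qquad Q_l=\{\Phi,Q_{l-1}\}\quad(l\ge1).
\]
Each $Q_l$ is self-adjoint. Error terms for operators refer to the operator norm.

\begin{lemm}\label{brackets}
The following estimates hold uniformly in $h$.
\begin{itemize}
\item[(i)] Any fixed iterated bracket of operators $c(x)$ and $c(P)$, where the functions $c$ are smooth and $2\pi$-periodic, is $O(1)$.
\item[(ii)] For each fixed $l$, we have $Q_l=(-\varphi'(x))^l\,\psi^{(l)}(P)+O(h)$.
\end{itemize}
\end{lemm}

\begin{proof}
For $\nu=(j,k)\in\ZZ^2$, let $W_\nu=e^{ijx}e^{ikP}$. Since $e^{ikP}$ is a translation by $kh$,
\begin{equation}\label{weyl}
\{W_\nu,W_{\nu'}\}=\frac ih\big(e^{ihkj'}-e^{ihk'j}\big)W_{\nu+\nu'} .
\end{equation}
To a smooth periodic function $p(x,\xi)=\sum_\nu\hat p(\nu)e^{i(jx+k\xi)}$ we attach
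\[
\Op(p)=\sum_\nu\hat p(\nu)W_\nu,\qquad |p|_m=\sum_\nu(1+|\nu|)^m|\hat p(\nu)| .
\]
Then $\|\Op(p)\|\le|p|_0$ and $\Op(c_1(x)c_2(\xi))=c_1(x)c_2(P)$. The coefficient in \eqref{weyl} has modulus at most $|\nu||\nu'|$. Therefore $\{\Op(p),\Op(q)\}=\Op(p_1)$ with $|p_1|_m\le|p|_{m+1}|q|_{m+1}$ for all $m\ge0$, and (i) follows.

When $k=0$, the coefficient in \eqref{weyl} is $jk'+O(hj^2k'^2)$. Thus
\[
\{\Phi,\Op(q)\}=\Op(-\varphi'\,\partial_\xi q)+h\,\Op(q_1),\qquad |q_1|_m\ll_m|q|_{m+2}.
\]
By induction, $Q_l=\Op\big((-\varphi'(x))^l\psi^{(l)}(\xi)\big)+h\,\Op(p_l)$ with $|p_l|_m\ll_{l,m}1$. This proves (ii).
\end{proof}

\subsection{Commutators in the unitary group}

For real $\tau$, set $U(\tau)=e^{i\tau\Phi/h}$ and $V(\tau)=e^{i\tau\Psi/h}$.

\begin{lemm}\label{words}
Let $r\ge1$ and let $\sigma_0,\dots,\sigma_r\in[-\sigma,\sigma]$. Define
\[
G_0=V(\sigma_0),\qquad G_l=G_{l-1}^{-1}\,U(\sigma_l)\,G_{l-1}\,U(-\sigma_l)\quad(1\le l\le r).
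\]
Then
\[
G_r=\exp\big(i\sigma_0\cdots\sigma_r\,Q_r/h\big)+O_r(\sigma^{r+2}/h).
\]
\end{lemm}

\begin{proof}
Let $G_l(\tau)$ be obtained from $G_l$ on multiplying all the parameters by $\tau$. Put $\Pi=\sigma_0\cdots\sigma_r$ and $H(\tau)=-ih\,G_r'(\tau)G_r(\tau)^{-1}$. We expand $H$ in two ways.

First keep $h$ and the parameters fixed. The functions $G_l(\tau)$ are entire, and $G_0(\tau)=I+i\tau\sigma_0Q_0/h+O(\tau^2)$. Suppose that $G_{l-1}(\tau)=I+\tau^lA+O(\tau^{l+1})$. With $U=U(\tau\sigma_l)$, we get
\[
G_l(\tau)-I=G_{l-1}(\tau)^{-1}\big(UG_{l-1}(\tau)U^{-1}-G_{l-1}(\tau)\big)=\tau^{l+1}\sigma_l\{\Phi,A\}+O(\tau^{l+2}).
\]
So the Taylor series of $G_r(\tau)$ begins with $I+i\tau^{r+1}\Pi Q_r/h$, and
\begin{equation}\label{Hfirst}
H(\tau)=(r+1)\tau^r\,\Pi Q_r+O(\tau^{r+1})\qquad(\tau\to0).
\end{equation}
No uniformity in $h$ is claimed in \eqref{Hfirst}.

For the second expansion, write $G_r(\tau)=E_1\cdots E_J$, where $J$ depends only on $r$ and $E_k=\exp(i\tau c_kY_k/h)$, with $|c_k|\le\sigma$ and $Y_k\in\{\Phi,\Psi\}$. Then
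\[
H(\tau)=\sum_{k=1}^Jc_k\,(E_1\cdots E_{k-1})\,Y_k\,(E_1\cdots E_{k-1})^{-1}.
\]
Let $\partial_kA=\{Y_k,A\}$. As $E_k$ is unitary, Taylor's formula gives, for $0\le\tau\le1$ and $n\ge1$,
\[
E_kAE_k^{-1}=\sum_{m<n}\frac{(\tau c_k)^m}{m!}\,\partial_k^mA+O\big((\tau\sigma)^n\|\partial_k^nA\|\big).
\]
Apply this to each conjugation in turn, starting with the innermost one. For each term, choose $n$ so that the remainder has total degree $r+1$ in $\tau$. The later conjugations do not change the norm of a remainder, and all the brackets that occur are $O_r(1)$ by Lemma \ref{brackets}(i). We obtain
\[
H(\tau)=\sum_{m=0}^r\tau^mH_m+O_r(\tau^{r+1}\sigma^{r+2})\qquad(0\le\tau\le1),
\]
uniformly in $h$, where the $H_m$ do not depend on $\tau$. Comparison with \eqref{Hfirst} shows that $H_m=0$ for $m<r$ and that $H_r=(r+1)\Pi Q_r$.

It follows that the derivative of $\exp(-i\tau^{r+1}\Pi Q_r/h)\,G_r(\tau)$ has norm
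\[
h^{-1}\big\|H(\tau)-(r+1)\tau^r\Pi Q_r\big\|\ll_r\sigma^{r+2}/h .
\]
Integration over $[0,1]$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{bilinear}}

We may assume that $X$ is large and that $\|\alpha\|_2=\|\beta\|_2=1$. By conjugation, we may reverse the sign of the phase. Put
\[
h=\frac1{2\pi X},\qquad x_n=\sqrt{n/N},\qquad\xi_m=\sqrt{M/m}.
\]
Both the $x_n$ and the $\xi_m$ lie in $[1/2,3/2]$ and are $h$-separated. Moreover $\varphi(x_n)=n/N$ and $\psi(\xi_m)=m/M$.

\emph{Step 1: two vectors.} Fix a real smooth function $\omega$, supported in $[1/4,2]$ and equal to $1$ on $[1/2,3/2]$. Let $\kappa(y)=(2\pi)^{-1/2}\int\omega(\xi)e^{iy\xi}d\xi$, and define $f,g\in L^2(\RR)$ by
\[
f(x)=h^{-1/2}\sum_{n\sim N}\beta_n\,\kappa\Big(\frac{x-x_n}h\Big),\qquad
\overline{\mathcal Fg(\xi)}=h^{-1/2}\sum_{m\sim M}\alpha_m\,\kappa\Big(\frac{\xi-\xi_m}h\Big).
\]
Then $\mathcal Ff(\xi)=\omega(\xi)\sum_n\beta_ne^{-ix_n\xi/h}$, so that
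\[
(f\,|\,g)=h^{1/2}\sum_{m,n}\alpha_m\beta_n\,e^{-ix_n\xi_m/h}\int_\RR\omega(\xi_m+hy)\kappa(y)e^{-ix_ny}\,dy .
\]
The integral equals $\sqrt{2\pi}\,\omega(\xi_m)\omega(x_n)+O(h)=\sqrt{2\pi}+O(h)$. Hence
\begin{equation}\label{scalar}
(f\,|\,g)=X^{-1/2}\sum_{m,n}\alpha_m\beta_n\,e(-Xx_n\xi_m)+O(X^{-1/2}),
\end{equation}
and it is enough to prove that $(f\,|\,g)\ll X^{-\eta}$ for some $\eta\in(0,1/2]$.

By the separation of the points and the Cauchy--Schwarz inequality, the function
\[
h^{-1/2}\sum_n|\beta_n|\big(1+|x-x_n|/h\big)^{-2}
\]
has $L^2$ norm $O(1)$. Since $\kappa(y)\ll(1+|y|)^{-3}$, we deduce that $\|f\|\ll1$, and that
\begin{equation}\label{lip}
\|Ff\|\ll\Lambda h\quad\text{if $F$ is a $\Lambda$-Lipschitz function that vanishes at every $x_n$.}
\end{equation}
The same statements hold for $\mathcal Fg$ and the points $\xi_m$. If $\tau\in(N/X)\ZZ$, then $e^{i\tau\varphi/h}-1$ vanishes at every $x_n$ and is $O(|\tau|/h)$-Lipschitz. This, and the same argument for $g$, give
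\begin{equation}\label{inv}
\|U(\tau)f-f\|\ll|\tau|\quad\Big(\tau\in\frac NX\ZZ\Big),\qquad
\|V(\tau)g-g\|\ll|\tau|\quad\Big(\tau\in\frac MX\ZZ\Big).
\end{equation}

\emph{Step 2: the parameters.} Let $r=\lceil2/\eps\rceil$ and $R=\lfloor X^{1/(r+1)}\rfloor$. Define $\Delta>0$ and $\sigma$ by
\[
X\Delta^{r+1}=R^{-r-1/2},\qquad\sigma=2\Delta R .
\]
From $R^{r+1}\le X$ we get $X^{-\eps}\le X^{-2/(r+1)}\le\Delta\le R^{-7/4}$. Therefore
\begin{equation}\label{param}
\sigma\ll R^{-3/4},\qquad\sigma^{r+2}/h\ll\sigma R^{1/2}\ll R^{-1/4}.
\end{equation}
Since $M/X$ and $N/X$ are at most $\Delta$, we can choose $u\in(N/X)\ZZ$ and $v\in(M/X)\ZZ$ in $[\Delta,2\Delta]$.

\emph{Step 3: differencing.} Let $\EE_k$ denote the average over $k=k'-k''$, where $k'$ and $k''$ run independently over $\{1,\dots,R\}$. By \eqref{inv}, we may replace $g$ by $R^{-1}\sum_{k=1}^RV(kv)g$ in $(f\,|\,g)$, with an error $O(\sigma)$. The Cauchy--Schwarz inequality then gives
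\[
|(f\,|\,g)|^2\ll\Big\|\frac1R\sum_{k=1}^RV(-kv)f\Big\|^2+\sigma=\EE_k\big(V(kv)f\,|\,f\big)+\sigma .
\]
In the same way, for any unitary operator $G$,
\[
|(Gf\,|\,f)|^2\ll\EE_k\big(U(ku)Gf\,|\,Gf\big)+\sigma\ll\Big|\EE_k\big(G^{-1}U(ku)\,G\,U(-ku)f\,|\,f\big)\Big|+\sigma,
\]
where the last step uses \eqref{inv} again. Apply the first inequality once and the second one $r$ times, with the Cauchy--Schwarz inequality on the outer averages. We find
\begin{equation}\label{chain}
|(f\,|\,g)|^{2^{r+1}}\ll\EE_{k_0}\cdots\EE_{k_{r-1}}\big|\EE_{k_r}(G_rf\,|\,f)\big|+\sigma .
\end{equation}
Here $G_r$ is the operator of Lemma \ref{words} with $\sigma_0=k_0v$ and $\sigma_l=k_lu$ for $1\le l\le r$.

\emph{Step 4: the last average.} Set $y=k_0\cdots k_{r-1}vu^r/h$ and $K(z)=|R^{-1}\sum_{k=1}^Re^{ikz}|^2$. Lemma \ref{words} and \eqref{param} give
\begin{equation}\label{last}
\EE_{k_r}G_r=K(yQ_r)+O(R^{-1/4}),\qquad|y|\asymp|k_0\cdots k_{r-1}|\,R^{-r-1/2}.
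\end{equation}
In particular $|y|\ll R^{-1/2}$, so that $\|yQ_r\|\le1$ for large $X$. For real $|z|\le1$ we have $K(z)\ll\min(1,(Rz)^{-2})$, whence $zK(z)\ll1/R$. By the spectral theorem,
\begin{equation}\label{spec}
\|K(yQ_r)\|\le1,\qquad\|K(yQ_r)\,Q_r\|\ll\frac1{R|y|}\quad(y\ne0).
\end{equation}

Next we show that $f$ is almost in the range of $Q_r$. Neither $\varphi'$ nor $\psi^{(r)}$ vanishes on $[1/5,3]$. So there are smooth periodic functions $c_1,c_2$ with $(-\varphi')^rc_1=\psi^{(r)}c_2=1$ on $[1/4,2]$. Let $f_1=c_2(P)c_1(x)f$, so that $\|f_1\|\ll1$. By Lemma \ref{brackets}(i), the operators $(\psi^{(r)}c_2)(P)$ and $c_1(x)$ commute up to $O(h)$. Also $(\psi^{(r)}c_2)(P)f=f$, because $\mathcal Ff$ is supported in $[1/4,2]$. Lemma \ref{brackets}(ii) and \eqref{lip} now give, in $L^2$ norm,
\[
Q_rf_1=(-\varphi')^rc_1f+O(h)=f+O(h).
\]
Together with \eqref{spec}, this yields $\|K(yQ_r)f\|\ll(R|y|)^{-1}+h$ for $y\neq0$.

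The tuples $(k_0,\dots,k_{r-1})$ with some $|k_l|<R^{1-1/(4r)}$ have total weight $O(R^{-1/(4r)})$. For all other tuples, $R|y|\gg R^{1/4}$ by \eqref{last}. Hence the right side of \eqref{chain} is $O(R^{-1/(4r)})$. In view of \eqref{scalar}, the proposition holds with
\[
\eta=\frac1{r(r+1)2^{r+3}} .\tag*{\qed}
\]

\section{Proof of the results on progressions}\label{sec3}

Throughout this section, $s=\frac12+it$ with $t>0$ and $t\asymp T$.

\subsection{Poisson summation and the functional equation}

For $x>0$, let
\[
E(x)=\Big(1+T\operatorname{dist}\Big(\frac{a\log x}{2\pi},\ZZ\Big)\Big)^{-2}.
\]
Call a function $v(t)$ \emph{slowly varying} if $v^{(k)}(t)\ll_kT^{-k}$ for all $k\ge0$. For such $v$, Poisson summation and two integrations by parts give
\begin{equation}\label{poisson}
\big\langle v(t)\,x^{-it}\big\rangle\ll E(x).
\end{equation}
Suppose that a set of numbers $\log x$ is $1/Y$-separated and lies in an interval of bounded length. Comparison with an integral gives
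\begin{equation}\label{spacing}
\sum_xE(x)\ll1+Y/T .
\end{equation}
Distinct reduced fractions $p/q$ with $p\sim M$ and $q\sim N$ have logarithms at distance $\gg1/(MN)$. In particular,
\begin{equation}\label{farey}
\sum_{\substack{p\sim M,\ q\sim N\\(p,q)=1}}E(p/q)\ll1+\frac{MN}T .
\end{equation}

\begin{lemm}\label{short}
Let $\eps>0$. Suppose that $c_1=1$, and that $c_k\ll_\delta k^\delta/L$ for all $k\ge2$ and all $\delta>0$. Then
\[
\Big\langle\sum_{k\le2T^{2-\eps}}c_kk^{-s}\Big\rangle=1+O(1/L).
\]
\end{lemm}

\begin{proof}
By \eqref{poisson} and \eqref{spacing}, the terms $k\sim K$ with $K\ge2$ contribute $\ll L^{-1}K^{-1/2+\delta}(1+K/T)$. For small $\delta$, the sum of these bounds over the powers of two $K\le2T^{2-\eps}$ is $O(1/L)$.
\end{proof}

Fix a smooth function $\rho:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\rho^*(x)=1-\rho(1/x)$ equals $1$ for $x\le1/2$ and $0$ for $x\ge1$. Put
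\[
D_X=\sum_n\frac{d(n)}{n^s}\,\rho\Big(\frac nX\Big),\qquad
D_X^*=\sum_n\frac{d(n)}{n^s}\,\rho^*\Big(\frac{4\pi^2nX}{t^2}\Big),\qquad
\Theta(t)=i\Big(\frac t{2\pi e}\Big)^{-2it}.
\]
The weights in $D_X^*$ are slowly varying, uniformly in $n$ and $X$. We need a standard approximate functional equation, which we prove by the method of Ramachandra \cite{Ram74}.

\begin{lemm}\label{afe}
For $\delta>0$, uniformly in $T\le X\le T^3$,
\[
\zeta(s)^2=D_X+\Theta(t)\,\overline{D_X^*}+O(T^{-1/2+\delta}).
\]
\end{lemm}

\begin{proof}
The Mellin transform $\tilde\rho(z)$ decays rapidly in vertical strips. Its only pole is at $z=0$, and it is simple with residue $1$. Start from
\[
D_X=\frac1{2\pi i}\int_{(1)}\zeta(s+z)^2\tilde\rho(z)X^z\,dz
\]
and move the line to $\re(z)=-1$. The residue at $z=1-s$ is $O(T^{-1})$, by the decay of $\tilde\rho$. Writing $\zeta(s)=\chi(s)\zeta(1-s)$, we obtain
\[
\zeta(s)^2=D_X-\sum_n\frac{d(n)}{n^{1-s}}\cdot\frac1{2\pi i}\int_{(-1)}\chi(s+z)^2\,\tilde\rho(z)(nX)^z\,dz+O(T^{-1}).
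\]
For $n>T^{1+\delta}$, move the line to $\re(z)=-A$, where $\chi(s+z)^2\ll_A(T+|z|)^{2A}$. Since $X\ge T$, these terms contribute $O(T^{-1})$ if $A$ is large.

For $n\le T^{1+\delta}$, move the line to $\re(z)=-1/L$. There Stirling's formula gives
\[
\chi(s+z)^2=\Theta(t)(t/2\pi)^{-2z}+O\big((1+|z|)^5/T\big),
\]
this estimate being trivial for $|z|>T^{1/4}$. The error term contributes
\[
\ll\frac LT\sum_{n\le T^{1+\delta}}\frac{d(n)}{\sqrt n}\ll T^{-1/2+\delta}.
\]
Finally, $\frac1{2\pi i}\int_{(-1/L)}\tilde\rho(z)x^z\,dz=-\rho^*(x)$. For $x=4\pi^2nX/t^2$, this vanishes when $n>T^{1+\delta}$, and the lemma follows.
\end{proof}

\subsection{The mollified square: proof of Theorem \ref{square}}

Let $\eps=\frac12-\theta$ and $X=T^{1+\eps}$. Since $\M(s)^2\ll T^\theta$, Lemma \ref{afe} gives
\begin{equation}\label{split}
\big\langle(\zeta\M)^2\big\rangle=\big\langle D_X\M^2\big\rangle+\big\langle\Theta\,\overline{D_X^*}\,\M^2\big\rangle+O(T^{-\eps/2}).
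\end{equation}

The Dirichlet polynomial $D_X\M^2$ has length at most $2T^{2-\eps}$. Its coefficients are
\[
c_k=\sum_{nm_1m_2=k}d(n)\rho(n/X)\mu_\theta(m_1)\mu_\theta(m_2).
\]
For all $m,n\ge1$ we have $\mu_\theta(m)=\mu(m)+O(L^{-1}\log m)$ and $\rho(n/X)=1+O(L^{-1}\log n)$. The convolution $d*\mu*\mu$ vanishes at every $k\ge2$. Hence $c_1=1$ and $c_k\ll k^\delta/L$ for $k\ge2$. By Lemma \ref{short}, the first mean on the right of \eqref{split} is $1+O(1/L)$.

It remains to show that the second mean is a negative power of $T$. Let $\gamma=\mu_\theta*\mu_\theta$, so that $|\gamma(m)|\le d(m)$. Put
\[
w_n(t)=w\Big(\frac{t-b}{aT}\Big)\rho^*\Big(\frac{4\pi^2nX}{t^2}\Big),\qquad
I_n(y)=\int_0^\infty w_n(t)\,\Theta(t)\,y^{it}\,dt .
\]
By Poisson summation in $j$, the second mean equals $\Sigma/(a\sum_jw(j/T))$, where
\[
\Sigma=\sum_{m\le T^{1-2\eps}}\ \sum_{n\ll T^{1-\eps}}\frac{\gamma(m)d(n)}{\sqrt{mn}}\sum_{\ell\in\ZZ}e\Big(-\frac{\ell b}a\Big)\,I_n\Big(e^{2\pi\ell/a}\,\frac nm\Big).
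\]
The function $w_n$ is slowly varying and supported on $t\asymp T$. The phase of $I_n(y)$ has derivative $\log y-2\log(t/2\pi)$, which vanishes at $t_0=2\pi\sqrt y$. We use the method of stationary phase when $y\asymp T^2$, and two integrations by parts otherwise. Uniformly in $n$ and $y>0$, this gives
\[
I_n(y)=e^{i\pi/4}\sqrt{\pi t_0}\;w_n(t_0)\,e(2\sqrt y)+O\Big(T^{-1/2}\big(1+|\log(y/T^2)|\big)^{-2}\Big).
\]
The sum of the error terms over $\ell$ is $O(T^{-1/2})$, so they contribute $O(T^{1/2})$ to $\Sigma$.

In the main terms, split the variables into $O(L^2)$ boxes $m\sim M$, $n\sim N$. In each box, $w_n(t_0)$ vanishes unless
\[
Z=2e^{\pi\ell/a}\sqrt{N/M}\asymp T,
\]
and this leaves $O(1)$ values of $\ell$. For such a value, $2\sqrt y=Z\sqrt{(n/N)/(m/M)}$. The factor $\sqrt{t_0/T}\,w_n(t_0)$ is a smooth function of $(m/M,n/N)\in[1/2,3]^2$ whose derivatives are bounded uniformly. After a smooth cutoff and a Fourier expansion, it can be written on $[1,2]^2$ as
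\[
\sum_{\nu\in\ZZ^2}C_\nu\,e^{i\nu_1m/M}e^{i\nu_2n/N},\qquad\sum_\nu|C_\nu|\ll1 .
\]
The variables are now separated, and $M,N\le Z^{1-\eps/2}$ for large $T$. On a dyadic range, the sequences $\gamma(m)/\sqrt m$ and $d(n)/\sqrt n$ have $\ell^2$ norm $O(L^{3/2})$. By Proposition \ref{bilinear}, each box contributes $\ll T^{1/2}\cdot T^{1/2-\eta}L^3$, with $\eta>0$ depending only on $\theta$. Thus $\Sigma\ll T^{1-\eta}L^5+T^{1/2}$, and Theorem \ref{square} follows from \eqref{split}. \qed

\subsection{Non-vanishing: proof of Theorem \ref{half}}

Take $w$ supported in $[1,2]$, with $0\le w\le1$. For a large constant $C$, we have $\zeta(s)=\sum_{n\le CT}n^{-s}+O(T^{-1/2})$ by \cite[Theorem 4.11]{Tit86}. The product of this sum with $\M$ has length at most $T^{3/2}$. Its coefficients satisfy the hypothesis of Lemma \ref{short}, by the argument used for $D_X\M^2$. Hence
\[
\langle\zeta\M\rangle=1+O(1/L),
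\]
as was also shown in \cite{LR15}. Let $W=\re(\zeta\M)$. From $W^2=\frac12|\zeta\M|^2+\frac12\re\big((\zeta\M)^2\big)$, \eqref{LR} and Theorem \ref{square}, we obtain
\[
\langle W\rangle=1+o(1),\qquad\langle W^2\rangle=1+\frac1{2\theta}+o(1).
\]
We also need the size of the mollifier. Extract the greatest common divisor of the two variables in $|\M|^2$. Since $T^{2\theta}\le T$, the bounds \eqref{poisson} and \eqref{farey} give
\[
\langle|\M|^2\rangle\ll L\sum_{\substack{p,q\le T^\theta\\(p,q)=1}}\frac{E(p/q)}{\sqrt{pq}}\ll L .
\]

Let $J$ be the indicator function of the condition $|\zeta(s)|\ge\lambda L^{-1/2}$, where $0<\lambda<1$. By the Cauchy--Schwarz inequality,
\[
\langle W\rangle\le\langle J\rangle^{1/2}\langle W^2\rangle^{1/2}+\lambda L^{-1/2}\langle|\M|^2\rangle^{1/2}.
\]
Therefore
\[
\langle J\rangle\ge\frac{2\theta}{1+2\theta}-O(\lambda)-o(1).
\]
The number of integers $j\in[T,2T]$ with $J(t_j)=1$ is at least $\langle J\rangle\sum_jw(j/T)$. Choose $\theta$ close to $1/2$ and $\int w$ close to $1$, and then choose $\lambda$ small. This proves the first assertion of Theorem \ref{half}. The second one follows by summing over dyadic intervals. \qed

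\subsection{The fourth moment: proof of Theorem \ref{fourth}}

We begin by discarding the non-resonant terms.

\begin{lemm}\label{nonres}
Let $C$ be fixed. The sum of $d(m)d(n)(mn)^{-1/2}E(m/n)$ over all $m,n\le CT$ with $(m/n)^{ia}\ne1$ is $o(L^4)$.
\end{lemm}

\begin{proof}
In a box $m\sim M$, $n\sim N$ with $M,N\ll T$, the row sums and the column sums of $E(m/n)$ are $O(1)$, by \eqref{spacing}. By the Cauchy--Schwarz inequality, such a box contributes $O(L^3)$. So the terms with $\min(m,n)>TL^{-40}$ contribute $O(L^3\log^2L)$.

In the other terms, write $m=pg$ and $n=qg$ with $(p,q)=1$. We have $d(pg)d(qg)\le d(p)d(q)d(g)^2$ and $\sum_{g\le CT}d(g)^2/g\ll L^4$. It is therefore enough to prove that
\[
\sum\frac{d(p)d(q)}{\sqrt{pq}}\,E(p/q)=o(1),
\]
where the sum is over non-resonant coprime $p,q\le CT$ with $pq\ll T^2L^{-40}$.

Consider a dyadic box $p\sim M$, $q\sim N$. If $MN\le T$, it contributes $O((MN)^{-1/4})$ by \eqref{farey}. This bound is summable over dyadic $M$ and $N$, and $E(p/q)\to0$ for each fixed non-resonant pair. By dominated convergence, these boxes contribute $o(1)$ in total.

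If $MN>T$, we use H\"older's inequality with exponents $2,4,4$, then \eqref{farey} and the bound for the row and column sums. The box contributes
\[
\ll(MN)^{-1/2}\Big(\frac{MN}T\Big)^{1/2}(ML^{15})^{1/4}(NL^{15})^{1/4}=\Big(\frac{MN}{T^2}\Big)^{1/4}L^{15/2}\ll L^{-5/2}.
\]
There are $O(L^2)$ boxes, so the lemma follows.
\end{proof}

Fix $\eps\in(0,1/2)$. Put $X_k=2^kT^{1+\eps}$ and $A=D^*_{X_0}$. Lemma \ref{afe} with $X=T$ gives
\begin{equation}\label{decomp}
\zeta^2=A+\Theta\overline A+R_1+\Theta\overline{R_2}+O(T^{-1/4}),\qquad R_1=D_T-A,\quad R_2=D_T^*-A .
\end{equation}
We estimate in turn the remainders, the mean square of $A$, and the mixed term.

\emph{The remainders.} Both $R_1$ and $R_2$ have the form $\sum d(n)v_n(t)n^{-s}$, with slowly varying weights supported on $cT^{1-\eps}\le n\le CT$. By \eqref{poisson} and Lemma \ref{nonres}, for $l=1,2$,
\[
\langle|R_l|^2\rangle\ll\sum_{(p,q)\in\mathcal R}\frac{d(pq)}{\sqrt{pq}}\sum_{cT^{1-\eps}/p\le g\le CT}\frac{d(g)^2}g+o(L^4).
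\]
Dominated convergence gives
\begin{equation}\label{rem}
\limsup_{T\to\infty}L^{-4}\langle|R_l|^2\rangle\ll\eps,
\end{equation}
with an implied constant independent of $\eps$.

\emph{The mean square of $A$.} For coprime $p,q$ and $\re(z)>1$, a comparison of Euler factors shows that
\[
\sum_g\frac{d(pg)d(qg)}{g^z}=\frac{\zeta(z)^4}{\zeta(2z)}\prod_{\varpi^k\|pq}\Big(1+k\,\frac{1-\varpi^{-z}}{1+\varpi^{-z}}\Big).
\]
The coefficients are positive, so Karamata's Tauberian theorem gives
\[
\sum_{g\le x}\frac{d(pg)d(qg)}g=\Big(\frac{B(pq)}{4\pi^2}+o(1)\Big)\log^4x\qquad(x\to\infty).
\]
Expand $\langle|A|^2\rangle$. The non-resonant terms contribute $o(L^4)$, by \eqref{poisson} and Lemma \ref{nonres}. For a resonant pair, $(p/q)^{-it_j}=(p/q)^{-ib}$ for every $j$. The weight attached to $(m,n)=(pg,qg)$ lies in $[0,1]$. It equals $1$ for $g\le cT^{1-\eps}/(pq)$, and it vanishes for $g\ge CT^{1-\eps}$. By dominated convergence over $\mathcal R$,
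\begin{equation}\label{diag}
\langle|A|^2\rangle=\Big(\frac{(1-\eps)^4\,C(a,b)}{4\pi^2}+o(1)\Big)L^4 .
\end{equation}

\emph{The mixed term.} Write $A=\sum_kA_k$ with $A_k=D^*_{X_k}-D^*_{X_{k+1}}$. The piece $A_k$ is supported on $n\asymp T^2/X_k$. So only $O(L)$ pieces are non-zero, and each of them is $O(T^{(1-\eps)/2}L)$. Applying Lemma \ref{afe} at $X_k$ and at $X_{k+1}$, we get
\[
\Theta\overline{A_k}=D_{X_{k+1}}-D_{X_k}+O(T^{-1/2+\eps/4}).
\]
Hence, by \eqref{poisson},
\[
\big\langle\Theta\,\overline{A_k}\,\overline{A_l}\big\rangle\ll\sum_{n\asymp T^2/X_l}\ \sum_{X_k\le m\le4X_k}\frac{d(m)d(n)}{\sqrt{mn}}\,E(m/n)+T^{-\eps/5}.
\]
Fix $n$, and cut the range of $m$ into intervals of length $X_k/T\ge T^\eps$. On each interval, $E(m/n)$ changes by at most a bounded factor. By \eqref{spacing}, the sum of its maxima over the intervals is $O(1)$. Thus \eqref{shiu} gives $\sum_md(m)E(m/n)\ll LX_k/T$, and so
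\[
\big\langle\Theta\,\overline{A_k}\,\overline{A_l}\big\rangle\ll L^2\,2^{(k-l)/2}+T^{-\eps/5}.
\]
The left side is symmetric in $k$ and $l$, so we may always take $k\le l$. Summation over $k$ and $l$ yields
\begin{equation}\label{mixed}
\big\langle\Theta\,\overline A^{\,2}\big\rangle\ll L^3 .
\end{equation}

\emph{Conclusion.} We have $|A+\Theta\overline A|^2=2|A|^2+2\re(\Theta\overline A^{\,2})$. Apply Minkowski's inequality to \eqref{decomp}, and use \eqref{rem}, \eqref{diag} and \eqref{mixed}. Letting $T\to\infty$ and then $\eps\to0$, we obtain
\[
\langle|\zeta|^4\rangle=\Big(\frac{C(a,b)}{2\pi^2}+o(1)\Big)L^4
\]
for every weight $w$. As $|\zeta|^4\ge0$, we may approximate the indicator function of $(1,2]$ from above and from below by such weights. Summing over dyadic intervals completes the proof of Theorem \ref{fourth}. \qed

\begin{rema}
The exponent $\eta$ in Proposition \ref{bilinear} tends to $0$ with $\eps$. The argument therefore stops at $\theta=1/2$, which is also the limit of \eqref{LR}, and it gives no proportion larger than $1/2$.
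\end{rema}

\begin{thebibliography}{CSTWZ21}

\bibitem[BCH85]{BCH85} R. Balasubramanian, J. B. Conrey, D. R. Heath-Brown, Asymptotic mean square of the product of the Riemann zeta-function and a Dirichlet polynomial, J. Reine Angew. Math. 357 (1985), 161--181.

\bibitem[Ber87]{Ber87} V. Bergelson, Weakly mixing PET, Ergodic Theory Dynam. Systems 7 (1987), 337--349.

\bibitem[BHU26]{BHU26} A. Bailleul, M. Hayani, T. Untrau, A Wasserstein metric approach to generalized Skewes' numbers. I. Prime number races, arXiv:2603.20093.

\bibitem[BI86]{BI86} E. Bombieri, H. Iwaniec, On the order of $\zeta(\frac12+it)$, Ann. Scuola Norm. Sup. Pisa (4) 13 (1986), 449--472.

\bibitem[CSTWZ21]{CSTWZ21} A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, S. Zhu, Theory of Trotter error with commutator scaling, Phys. Rev. X 11 (2021), 011020.

\bibitem[DZ16]{DZ16} S. Dyatlov, J. Zahl, Spectral gaps, additive energy, and a fractal uncertainty principle, Geom. Funct. Anal. 26 (2016), 1011--1094.

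\bibitem[FI89]{FI89} \'E. Fouvry, H. Iwaniec, Exponential sums with monomials, J. Number Theory 33 (1989), 311--333.

\bibitem[FSZ09]{FSZ09} K. Ford, K. Soundararajan, A. Zaharescu, On the distribution of imaginary parts of zeros of the Riemann zeta function, II, Math. Ann. 343 (2009), 487--505.

\bibitem[Goo78]{Goo78} A. Good, Diskrete Mittel f\"ur einige Zetafunktionen, J. Reine Angew. Math. 303/304 (1978), 51--73.

\bibitem[Ing26]{Ing26} A. E. Ingham, Mean-value theorems in the theory of the Riemann zeta-function, Proc. London Math. Soc. (2) 27 (1926), 273--300.

\bibitem[KN16]{KN16} R. Khan, H. T. Ngo, Nonvanishing of Dirichlet $L$-functions, Algebra Number Theory 10 (2016), 2081--2091.

\bibitem[Kob24]{Kob24} H. Kobayashi, Mean-square values of the Riemann zeta function on arithmetic progressions, arXiv:2401.01892.

\bibitem[LR15]{LR15} X. Li, M. Radziwi\l\l, The Riemann zeta function on vertical arithmetic progressions, Int. Math. Res. Not. (2015), no. 2, 325--354; arXiv:1208.2684.

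\bibitem[MN13]{MN13} G. Martin, N. Ng, Nonzero values of Dirichlet $L$-functions in vertical arithmetic progressions, Int. J. Number Theory 9 (2013), 813--843.

\bibitem[MV00]{MV00} P. Michel, J. VanderKam, Non-vanishing of high derivatives of Dirichlet $L$-functions at the central point, J. Number Theory 81 (2000), 130--148.

\bibitem[Put54]{Put54} C. R. Putnam, On the non-periodicity of the zeros of the Riemann zeta-function, Amer. J. Math. 76 (1954), 97--99.

\bibitem[Ram74]{Ram74} K. Ramachandra, A simple proof of the mean fourth power estimate for $\zeta(\frac12+it)$ and $L(\frac12+it,\chi)$, Ann. Scuola Norm. Sup. Pisa (4) 1 (1974), 81--97.

\bibitem[RS06]{RS06} O. Robert, P. Sargos, Three-dimensional exponential sums with monomials, J. Reine Angew. Math. 591 (2006), 1--20.

\bibitem[Shi80]{Shi80} P. Shiu, A Brun--Titchmarsh theorem for multiplicative functions, J. Reine Angew. Math. 313 (1980), 161--170.

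\bibitem[Sou95]{Sou95} K. Soundararajan, Mean-values of the Riemann zeta-function, Mathematika 42 (1995), 158--174.

\bibitem[Tit86]{Tit86} E. C. Titchmarsh, The theory of the Riemann zeta-function, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem[Zwo12]{Zwo12} M. Zworski, Semiclassical analysis, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
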